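\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Maximal nonlocality without entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How hard can it be to measure a product basis by local operations and classical communication (LOCC)? How much entanglement can this measurement require? We answer the first question up to a constant factor and the second to leading order. Every orthonormal product basis of $\C^m\otimes\C^n$ can be identified by one-way LOCC with probability at least $(\ln m-\ln\ln m)/m$. Conversely, for every $m$ and a suitable $n$, we construct a product basis for which no LOCC protocol, with any number of rounds, succeeds with probability greater than $O(\ln m/m)$. For prime $m$ the two bounds agree asymptotically. It follows that identifying a member of a product basis with constant probability can require $\log_2 m-\log_2\ln m-O(1)$ ebits, almost the cost of teleportation. We also give explicit bases, with $n$ polynomial in $m$, whose success probability is at most $m^{-1+\epsilon}$.
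\end{abstract}

\maketitle

\section{Introduction}

The members of an orthonormal product basis can be prepared locally, and they can be told apart by a separable measurement. Bennett et al.\ \cite{Bennett} discovered that two distant parties may nevertheless be unable to tell them apart. They called this phenomenon nonlocality without entanglement. The purpose of this work is to find out how strong it can be.

Let $\cB=\{a_i\otimes b_i:\ 1\le i\le mn\}$ be an orthonormal basis of $\C^m\otimes\C^n$, where the $a_i$ and the $b_i$ are unit vectors. Alice and Bob receive a uniformly random member of $\cB$ and must name it. Denote by $P(\cB)$ the supremum of their success probability over all finite LOCC protocols. Since there is no limit on the number of rounds, this number also bounds the success of every measurement in the closure of LOCC \cite{Everything}. Define
$$s(m)=\inf\{P(\cB):\ n\ge 1,\ \cB\text{ is an orthonormal product basis of }\C^m\otimes\C^n\}.$$

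We study the following problem:
\begin{quote}
How small is $s(m)$, and how much shared entanglement is needed to measure the hardest product bases?
\end{quote}

It is known that $s(2)=1$ \cite{UPB}. The domino basis of \cite{Bennett} shows that $s(3)<1$. Simpler or more general proofs of local indistinguishability were given in \cite{Walgate, Kleinmann}. Childs, Leung, Man\v{c}inska and Ozols \cite{Childs} developed a quantitative method for protocols with arbitrarily many rounds, and obtained an error probability of at least $1.9\times10^{-8}$ for the domino basis. For one-way protocols the error on this basis exceeds $0.16$ \cite{Croke}. In the other direction, every orthonormal basis, product or not, can be identified with probability $1/m$ (see remark \ref{remarkgeneral}), and bases of maximally entangled states admit nothing better \cite{Nathanson}. As far as we know, the order of $s(m)$ had not been determined.

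We show that
$$\frac{\ln m-\ln\ln m}{m}\ \le\ s(m)\ \le\ 2.11\,\frac{\ln m}{m}$$
for all large $m$, and that
$$s(m)=\frac{\ln m+O(\ln\ln m)}{m}\qquad\text{for prime }m$$
(theorems \ref{theoremlower} and \ref{theoremmain}). Thus the hardest product bases are easier than maximally entangled bases, but only by a logarithmic factor. Moreover, a single message from Alice to Bob is asymptotically optimal on the bases that we construct for prime $m$.

In these bases $n$ is very large. For every odd prime $k$ we also exhibit product bases of $\C^p\otimes\C^{p^k}$ with success probability $O_k(p^{-1+1/(k-1)}\ln p)$ (theorem \ref{theorempoly}).

Our second question concerns shared entanglement. Any basis can be measured with $\log_2 m$ ebits, because Alice can teleport her system to Bob. Cohen \cite{Cohen} showed that several families of locally indistinguishable product states need less. We prove that no substantial saving is possible in general: a constant success probability can require a resource of Schmidt number $\Omega(m/\ln m)$ (corollary \ref{corollarycost}).

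The construction is easy to describe. Alice holds a vector that belongs to many orthonormal bases. Bob holds a superposition of the names of those bases, and part of the label to be found is stored in its phases. Alice needs to know a basis in order to identify her vector, but Bob destroys the phases if he reveals one.

Several ingredients of the analysis come from earlier work. Interpolating a protocol by weak measurements, and stopping it at a threshold, is the method of \cite{Bennett, Kleinmann, Childs}. The description of a protocol as a martingale whose two components move in turn goes back to \cite{Aumann}, and continuous versions are used in information complexity \cite{Braverman}. Measuring leakage by the Hellinger affinity of two transcripts is also standard in that area \cite{BarYossef}. Here each vector of Alice receives its own stopping time, and lemma \ref{lemmabob} controls all these times together.

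The paper has four further sections. Section 2 gives the protocol that works for every product basis. Section 3 introduces our bases and bounds their success probability in terms of two parameters. Section 4 estimates these parameters in two examples and proves the main theorem. Section 5 treats the entanglement cost.

\section{A protocol for every product basis}

This section proves the lower bound on $s(m)$. The product structure enters through one observation: if Bob's vectors $b_i$ and $b_j$ are not orthogonal and $i\neq j$, then Alice's vectors $a_i$ and $a_j$ are orthogonal.

\begin{Theorem}\label{theoremlower}
Let $\cB$ be an orthonormal product basis of $\C^m\otimes\C^n$ and let $t\ge0$. There is a protocol with one message, from Alice to Bob, that identifies each member of $\cB$ with probability at least
$$\frac{1+t}{e^t+m-1}.$$
In particular, $s(m)\ge(\ln m-\ln\ln m)/m$ for $m\ge3$.
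\end{Theorem}

\begin{proof}
Let $g$ be a standard complex Gaussian vector of $\C^m$, so that $\E\, gg^*=Id$. Each variable $\xi_i=|\langle g,a_i\rangle|^2$ is exponential with mean $1$. Put $I(g)=\{i:\xi_i>t\}$.

Alice performs the measurement with effects $\E[gg^*\,\one_{I(g)=I}]$, indexed by the subsets $I$ of $\{1,\dots,mn\}$, and sends the outcome $I$. Bob forms $S=\sum_{j\in I}b_jb_j^*$ and performs the pretty good measurement \cite{Hausladen}, with effects $S^{-1/2}b_jb_j^*S^{-1/2}$ for $j\in I$. The inverse is taken on the range of $S$, and the measurement is completed arbitrarily.

If $i\in I$, then $b_i$ lies in the range of $S$, and Jensen's inequality gives
$$\langle b_i,S^{-1/2}b_i\rangle^2\ge\frac{1}{\langle b_i,Sb_i\rangle}.$$
So the success probability on the input $a_i\otimes b_i$ is at least
\begin{equation}\label{eqpgm}
\E\left[\frac{\xi_i\,\one_{\xi_i>t}}{1+\sum_{j\ne i}|\langle b_i,b_j\rangle|^2\,\one_{\xi_j>t}}\right].
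\end{equation}

Taking the partial trace of $\sum_j a_ja_j^*\otimes b_jb_j^*=Id$, we get $\sum_jb_jb_j^*=m\,Id$. Hence $\sum_{j\ne i}|\langle b_i,b_j\rangle|^2=m-1$. Every $j$ that contributes to this sum has $a_j\perp a_i$, so $\xi_j$ is independent of $\xi_i$. Conditionally on $\xi_i$, the denominator in (\ref{eqpgm}) therefore has mean $1+(m-1)e^{-t}$.

By Jensen's inequality again, (\ref{eqpgm}) is at least
$$\frac{\E[\xi_i\one_{\xi_i>t}]}{1+(m-1)e^{-t}}=\frac{(1+t)e^{-t}}{1+(m-1)e^{-t}}=\frac{1+t}{e^t+m-1}.$$

For $m\ge3$, take $e^t=m/\ln m$. The bound is then at least
$$\frac{1+\ln m-\ln\ln m}{m(1+1/\ln m)}\ge\frac{\ln m-\ln\ln m}{m}.\qedhere$$
\end{proof}

\section{Product bases from overlapping bases}

We now associate a product basis to a family of overlapping orthonormal bases of $\C^m$, and bound its success probability (theorem \ref{theoremupper}). Throughout the section, $m\ge2$ and $H=\sum_{j=1}^{m-1}1/j$.

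\begin{definition}\label{definitionsystem}
A basis system in $\C^m$ consists of unit vectors $a_x\in\C^m$, indexed by a finite set $X$, and a nonempty finite family $\cF$ of subsets of $X$ $($repetitions are allowed$)$, such that
\begin{enumerate}
\item $(a_x)_{x\in F}$ is an orthonormal basis of $\C^m$ for every $F\in\cF$,
\item every $x\in X$ belongs to the same number $r$ of members of $\cF$.
\end{enumerate}
Put $n=|\cF|$, so that $mn=r|X|$. Let $(e_F)_{F\in\cF}$ be the canonical basis of $\C^n$, and list the members of $\cF$ that contain $x$ as $F_{x,1},\dots,F_{x,r}$. The associated product basis is
$$\cB=\{a_x\otimes b_{x,j}:\ x\in X,\ 1\le j\le r\},\qquad b_{x,j}=\frac1{\sqrt r}\sum_{l=1}^r e^{2\pi i jl/r}\,e_{F_{x,l}}.$$
\end{definition}

\begin{remark}
The vectors $a_x\otimes e_F$ with $x\in F$ form an orthonormal basis of $\C^m\otimes\C^n$. The set $\cB$ is obtained from it by applying, for each $x$, a unitary matrix to the $r$ vectors with first factor $a_x$. So $\cB$ is indeed an orthonormal product basis.
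\end{remark}

\begin{definition}\label{definitionparameters}
Consider a basis system.
\begin{enumerate}
\item For $K>0$, its tail is
$$\theta(K)=\max_{\|u\|=1}\ \frac1{|X|}\sum_{x\in X}\big(m|\langle u,a_x\rangle|^2-K\big)_+ .$$
\item Choose $F\in\cF$ uniformly, and then a uniform ordered pair $(x,y)$ of distinct elements of $F$. The system is $\lambda$-mixing, where $\lambda\ge0$, if every $Y\subset X$ of density $D=|Y|/|X|$ satisfies
$$\Pr[x\in Y,\ y\in Y]\le D^2+\lambda D .$$
\item Let $\Delta$ be the set of functions $\beta:\cF\to[0,\infty)$ with average $1$. For $\beta\in\Delta$ and $x\in X$, put
$$\gamma(\beta,x)=\Big(\frac1r\sum_{F\ni x}\sqrt{\beta(F)}\Big)^2 .$$
\end{enumerate}
\end{definition}

Note that $\gamma(\beta,x)$ is a continuous concave function of $\beta$, since it is an average of the functions $\sqrt{\beta(F)\beta(F')}$. Our first lemma replaces a protocol by a martingale.

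\begin{lemma}\label{lemmamartingale}
Let $\cB$ be associated to a basis system, and consider a finite LOCC protocol for $\cB$ with success probability $q$. There are a martingale $(\rho_t,\beta_t)_{0\le t\le\infty}$ with continuous paths and a random element $\hat x$ of $X$ with the following properties. Here $\rho_t$ is a density matrix on $\C^m$ and $\beta_t\in\Delta$, and we write
$$\alpha_t(x)=m\langle a_x,\rho_ta_x\rangle,\qquad \gamma_t(x)=\gamma(\beta_t,x),\qquad Z_t(x)=\alpha_t(x)\gamma_t(x).$$
\begin{itemize}
\item[$a)$] $\alpha_0(x)=\gamma_0(x)=1$ for every $x$.
\item[$b)$] $Z_t(x)$ is a supermartingale for every $x$.
\item[$c)$] $q\le \E\, Z_\infty(\hat x)/|X|$.
\end{itemize}
\end{lemma}

\begin{proof}
The protocol is described by a finite rooted tree. Each node $v$ carries positive semidefinite matrices $A_v$ and $B_v$, and is reached on the input $\psi$ with probability $\langle\psi,(A_v\otimes B_v)\psi\rangle$. The root carries $Id\otimes Id$. At a node where Alice acts, the matrices $A_w$ of the children add up to $A_v$, and $B_w=B_v$. At a node where Bob acts the roles are exchanged. Each leaf carries a guess $(x,j)$. We delete the nodes with $A_v\otimes B_v=0$. By inserting partial sums, we may assume that every internal node has two children.

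Define
$$w_v=\frac{\Tr A_v\,\Tr B_v}{mn},\qquad \rho_v=\frac{A_v}{\Tr A_v},\qquad \beta_v(F)=\frac{n\langle e_F,B_ve_F\rangle}{\Tr B_v}.$$
Run the protocol on the maximally mixed state. It visits $v$ with probability $w_v$. Along this random path, $(\rho_v,\beta_v)$ is a martingale in which only one component changes at each step. Let $\hat x$ be the first coordinate of the guess at the final leaf.

Let $v$ be a leaf with guess $(x,j)$. Since $B_v$ is positive semidefinite,
$$\langle b_{x,j},B_vb_{x,j}\rangle\le\frac1r\sum_{F,F'\ni x}|\langle e_F,B_ve_{F'}\rangle|\le\frac1r\Big(\sum_{F\ni x}\langle e_F,B_ve_F\rangle^{1/2}\Big)^2=\frac{r\Tr B_v}{n}\,\gamma(\beta_v,x).$$
So this leaf contributes to $q$ the amount
$$\frac{\langle a_x,A_va_x\rangle\langle b_{x,j},B_vb_{x,j}\rangle}{r|X|}\le\frac{w_v}{|X|}\; m\langle a_x,\rho_va_x\rangle\,\gamma(\beta_v,x).$$
Summing over the leaves gives $c)$ for the discrete martingale.

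Finally, we make the paths continuous. The value at an internal node lies on the segment joining the values at its two children. Replace the step by a Brownian motion on this segment, stopped at the endpoints. Each endpoint is reached with the original transition probability, so the law of the final leaf does not change. After a leaf is reached the process stays constant. On each segment, one factor of $Z_t(x)$ is a nonnegative constant and the other is a concave function of the position. This proves $b)$, and $a)$ holds at the root.
\end{proof}

The next lemma limits what Bob can reveal about $x$ while keeping the phases in $b_{x,j}$. For a fixed $x$, the probability that $\gamma_t(x)$ reaches the level $L$ can be about $1/L$. On average over $x$, it is smaller by a factor of about $m$.

\begin{lemma}\label{lemmabob}
Consider a $\lambda$-mixing basis system and let $L>H$. Let $(\beta_t)$ be any martingale with continuous paths in $\Delta$, possibly with a random initial value, and let
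$$\sigma_x=\inf\{t\ge0:\ \gamma(\beta_t,x)\ge L\}.$$
Then
$$\frac1{|X|}\sum_{x\in X}\Pr[\sigma_x<\infty]\ \le\ \frac1m\left(\frac{1+\sqrt{m\lambda H/2}}{\sqrt L-\sqrt H}\right)^2 .$$
\end{lemma}

\begin{proof}
Let $Y=\{x:\sigma_x<\infty\}$ and $D=|Y|/|X|$. The left side is $\E D$. Let $\mu\le1$ be the supremum of $\E D$ over all martingales as in the statement.

\medskip
\underline{Step 1: $\E D^2\le2\mu\,\E D$.}
\medskip

Fix $x$ with $\Pr[\sigma_x<\infty]>0$. Conditionally on the event $\sigma_x<\infty$, the process $(\beta_{\sigma_x+t})_{t\ge0}$ is again a martingale as in the statement. Every $y$ with $\sigma_x\le\sigma_y<\infty$ reaches the level $L$ in this shifted process. Hence
$$\frac1{|X|}\sum_{y}\Pr[\sigma_x\le\sigma_y<\infty]\le\mu\Pr[\sigma_x<\infty].$$
Now average over $x$ and use $D^2\le2|X|^{-2}\sum_{x,y}\one_{\sigma_x\le\sigma_y<\infty}$.

\medskip
\underline{Step 2: counting inside the bases.}
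\medskip

For $F\in\cF$, let $N_F=|F\cap Y|$. Let $\sigma_{F,1}\le\dots\le\sigma_{F,m}$ be the times $\sigma_x$, $x\in F$, in increasing order. They are stopping times, and $\sigma_{F,j}$ is finite exactly when $N_F\ge j$.

Every $x\in Y$ satisfies $\sqrt L\le\frac1r\sum_{F\ni x}\sqrt{\beta_{\sigma_x}(F)}$. We sum over $x\in Y$ and use $r|X|=mn$ to obtain
\begin{equation}\label{eqcount}
m\sqrt L\,D\le\sum_{j=1}^m\ \frac1n\sum_{F\in\cF}\sqrt{\beta_{\sigma_{F,j}}(F)}\ \one_{N_F\ge j}.
\end{equation}

From now on, let $F$ be uniform in $\cF$ and independent of the martingale, and put $q_j=\Pr[N_F\ge j]$. The martingale is bounded, so optional stopping, applied to each coordinate separately, gives
$$\E\,\beta_{\sigma_{F,j}}(F)=\E\,\beta_0(F)=1.$$
Taking expectations in (\ref{eqcount}) and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eqroots}
m\sqrt L\ \E D\le\sum_{j=1}^m\sqrt{q_j}.
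\end{equation}

\medskip
\underline{Step 3: conclusion.}
\medskip

First, $q_1\le\E N_F=m\,\E D$. Next, by the mixing property and step 1,
$$\sum_{j=2}^m2(j-1)q_j=\E[N_F(N_F-1)]\le m^2(\E D^2+\lambda\,\E D)\le m^2(2\mu+\lambda)\,\E D.$$
Another application of the Cauchy--Schwarz inequality yields
$$\sum_{j=2}^m\sqrt{q_j}\le m\sqrt{H(\mu+\lambda/2)\,\E D}.$$
Thus (\ref{eqroots}) implies
$$\sqrt{L\,\E D}\le\frac1{\sqrt m}+\sqrt{H\mu}+\sqrt{H\lambda/2}.$$
Taking the supremum over all martingales replaces $\E D$ by $\mu$. Solving for $\sqrt\mu$ gives the claim.
\end{proof}

\begin{Theorem}\label{theoremupper}
Let $\cB$ be associated to a $\lambda$-mixing basis system in $\C^m$. Then, for every $K>0$ and $L>H$,
$$P(\cB)\le(K+1)\left[\frac1m\left(\frac{1+\sqrt{m\lambda H/2}}{1-\sqrt{H/L}}\right)^2+L\,\theta(K)+\frac L{|X|}\right].$$
\end{Theorem}

\begin{proof}
Fix a protocol with success probability $q$, and take the martingale of lemma \ref{lemmamartingale}. For each $x$, let
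$$\tau_x=\inf\{t:\alpha_t(x)\ge K+1\},\qquad\sigma_x=\inf\{t:\gamma_t(x)\ge L\},\qquad\eta_x=\min\{\tau_x,\sigma_x\}.$$

Both processes start at $1$, below their thresholds, and have continuous paths. So $Z_{\eta_x}(x)\le(K+1)L$, also when $\eta_x=\infty$. Since $Z_t(x)$ is a bounded nonnegative supermartingale,
\begin{align*}
\E\,Z_\infty(\hat x)&\le(K+1)L+\sum_x\E\big[Z_\infty(x)\,\one_{\eta_x<\infty}\big]\\
&\le(K+1)L+\sum_x\E\big[Z_{\eta_x}(x)\,\one_{\eta_x<\infty}\big]\\
&\le(K+1)L\Big(1+\sum_x\Pr[\tau_x<\infty]+\sum_x\Pr[\sigma_x<\infty]\Big).
\end{align*}

The process $(\alpha_t(x)-K)_+$ is a bounded submartingale, and it equals $1$ at the time $\tau_x$ when this time is finite. Therefore
$$\frac1{|X|}\sum_x\Pr[\tau_x<\infty]\le\E\ \frac1{|X|}\sum_x(\alpha_\infty(x)-K)_+\le\theta(K).$$
The last inequality holds because the average over $x$ is a convex function of $\rho_\infty$, so it is largest at a pure state.

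Lemma \ref{lemmabob} bounds the sum involving $\sigma_x$. The theorem now follows from lemma \ref{lemmamartingale}, part $c)$.
\end{proof}

\section{Permutations and polynomial phases}

To apply theorem \ref{theoremupper} we need basis systems with small $\lambda$ and small $\theta$. We build them from functions on a finite field. Let $p$ be an odd prime and $\zeta=e^{2\pi i/p}$.

\begin{definition}\label{definitionphases}
Let $X$ be a vector space of functions $\F_p\to\F_p$, and let $\cG\subset X$ be a nonempty set of bijections. For $x\in X$, put
$$a_x=\frac1{\sqrt p}\big(\zeta^{x(t)}\big)_{t\in\F_p}\in\C^p .$$
For each $h\in\cG$, let $\cF$ contain one copy of every coset of $\F_ph$ in $X$.
\end{definition}

Since $\sum_t\zeta^{jh(t)}=0$ for $j\ne0$, every such coset indexes an orthonormal basis. So we obtain a basis system in $\C^p$, with $r=|\cG|$ and $n=|\cG||X|/p$.

\begin{lemma}\label{lemmaparameters}
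Consider the basis system of definition \ref{definitionphases}.
\begin{itemize}
\item[$a)$] For a character $\chi$ of $X$, let $\varphi(\chi)=\E\,\chi(jh)$, where $h\in\cG$ and $j\in\F_p\setminus\{0\}$ are uniform and independent. If $\lambda\ge0$ and $\varphi(\chi)\le\lambda$ for every nontrivial $\chi$, then the system is $\lambda$-mixing.
\item[$b)$] Let $k\ge1$. Suppose that, whenever $\sum_{i=1}^kx(t_i)=\sum_{i=1}^kx(t'_i)$ for all $x\in X$, the tuple $(t'_i)$ is a rearrangement of $(t_i)$. Then $\theta(K)\le k!/K^{k-1}$ for every $K>0$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{Part $a)$:} The numbers $\varphi(\chi)$ are real, by the symmetry $j\mapsto-j$. The random pair of definition \ref{definitionparameters} is $(x,x+jh)$, with $x$ uniform and independent of $(j,h)$. With normalized Fourier coefficients, Parseval's identity gives
$$\Pr[x\in Y,\ x+jh\in Y]=\sum_\chi|\widehat{\one_Y}(\chi)|^2\varphi(\chi)\le D^2+\lambda(D-D^2).$$

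\underline{Part $b)$:} Let $u$ be a unit vector and $\alpha(x)=p|\langle u,a_x\rangle|^2=|\sum_t\overline{u_t}\,\zeta^{x(t)}|^2$. Expand $\alpha(x)^k$ and average over $x$. By hypothesis, only pairs of tuples that are rearrangements of each other survive. Each tuple has at most $k!$ rearrangements, so the average is at most $k!\,(\sum_t|u_t|^2)^k=k!$. Now use $(\alpha-K)_+\le\alpha^k/K^{k-1}$.
\end{proof}

Our first example uses polynomial phases. Vectors of this kind are familiar from the construction of sequences with low correlation \cite{Alltop}.

\begin{Theorem}\label{theorempoly}
Let $k$ be an odd prime, and let $p>k$ be a prime with $p\not\equiv1\pmod k$. There is an orthonormal product basis $\cB$ of $\C^p\otimes\C^{p^k}$ with
$$P(\cB)\le C_k\,p^{-1+\frac1{k-1}}\ln p,$$
where $C_k$ depends only on $k$.
\end{Theorem}

\begin{proof}
Let $X$ be the space of polynomials of degree at most $k$ with zero constant term. Let $\cG$ consist of the $p$ polynomials $h_c(t)=(t+c)^k-c^k$, $c\in\F_p$. They are bijections, since $\gcd(k,p-1)=1$. Here $|X|=p^k$, $r=p$ and $n=p^k$.

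A nontrivial character has the form $\chi=\zeta^{\ell}$, for a nonzero linear functional $\ell$ on $X$. The expression
$$\ell(h_c)=\sum_{i=1}^k\binom ki\,\ell(t^i)\,c^{k-i}$$
is a nonzero polynomial in $c$ of degree at most $k-1$. Hence
$$\varphi(\chi)=\frac{\#\{c:\ell(h_c)=0\}-1}{p-1}\le\frac{k-2}{p-1}\le\frac kp ,$$
and the system is $(k/p)$-mixing.

By Newton's identities and $p>k$, the first $k$ power sums determine a multiset of $k$ elements of $\F_p$. So lemma \ref{lemmaparameters} gives $\theta(K)\le k!/K^{k-1}$.

Apply theorem \ref{theoremupper} with $K=p^{1/(k-1)}$ and $L=4H$. Each of the three terms in the bracket is $O_k(\ln p/p)$.
\end{proof}

\begin{remark}\label{remarkpadding}
Tensoring a product basis with an orthonormal basis of an extra system, held by one party, cannot increase $P$. Indeed, that party can prepare a random member of the extra basis and ignore its part of the guess. Taking $k=3$, we obtain product bases of $\C^d\otimes\C^d$ with $P=O(d^{-1/6}\ln d)$, where $d=p^3$ and $p\equiv2\pmod3$.
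\end{remark}

The sharp bound requires a much smaller $\lambda$. We obtain it by using all bijections. Recurrences like the one in the next proof are used in \cite{Eberhard} to estimate Fourier coefficients of the set of bijections.

\begin{lemma}\label{lemmapermutations}
Let $h$ be a uniformly random bijection of $\F_p$. For $c:\F_p\to\F_p$, put $\varphi(c)=\E\,\zeta^{\sum_tc(t)h(t)}$. If $p$ is sufficiently large and $c$ is not constant, then
$$\varphi(c)\le\frac3{(p-1)(p-3)}.$$
\end{lemma}

\begin{proof}
Since $\sum_th(t)=0$, adding a constant to $c$ does not change $\varphi(c)$.

\medskip
\underline{Case 1: some value of $c$ is taken more than $p/2$ times.}
\medskip

We may assume that this value is $0$. Let $M_l$ be the maximum of $|\varphi|$ over the functions that are nonzero at exactly $l$ points. Then $M_0=1$ and $M_1=0$.

Suppose that $c$ is nonzero exactly at $t_1,\dots,t_l$, with $l\ge2$. Given $h(t_1),\dots,h(t_{l-1})$, the value $h(t_l)$ is uniform on the other $p-l+1$ elements of $\F_p$. As $\sum_y\zeta^{c(t_l)y}=0$, we get
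$$\varphi(c)=-\frac1{p-l+1}\sum_{i=1}^{l-1}\varphi(c^{(i)}),$$
where $c^{(i)}$ is obtained from $c$ by adding $c(t_l)$ to the value at $t_i$ and setting the value at $t_l$ to zero. Each $c^{(i)}$ is nonzero at $l-1$ or $l-2$ points.

For $l=2$ this gives $\varphi(c)\in\{0,-1/(p-1)\}$. In general,
$$M_l\le\frac{l-1}{p-l+1}\max\{M_{l-1},M_{l-2}\}.$$
Hence $M_3\le\frac2{(p-1)(p-2)}$ and $M_4\le\frac3{(p-1)(p-3)}$. For $5\le l<p/2$ the factor $(l-1)/(p-l+1)$ is at most $1$, so the same bound on $M_l$ follows by induction.

\medskip
\underline{Case 2: every value of $c$ is taken fewer than $p/2$ times.}
\medskip

Let $J=\lfloor p/4\rfloor$. We can choose greedily $J$ disjoint pairs $\{t_i,t_i'\}$ with $c(t_i)\ne c(t_i')$, because more than $p/2$ points remain at each step. Exchanging the values of $h$ within any of these pairs preserves its law. Averaging over all such exchanges, we obtain
$$|\varphi(c)|\le\E\prod_{i=1}^J\Big|\cos\frac{\pi d_i}p\Big|,\qquad d_i=\big(c(t_i)-c(t_i')\big)\big(h(t_i)-h(t_i')\big)\in\F_p .$$

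Given $h(t_i)$ and the values of $h$ on the earlier pairs, $d_i$ is uniform on a set of more than $p/2$ nonzero residues. At most $p/4$ nonzero residues have a representative of absolute value at most $p/8$. So the $i$th factor is at most $\cos(\pi/8)$ with conditional probability at least $1/2$. Therefore
$$|\varphi(c)|\le\Big(\frac{1+\cos(\pi/8)}2\Big)^J ,$$
which is below the required bound when $p$ is large.
\end{proof}

\begin{Theorem}\label{theoremmain}
\mbox{}
\begin{itemize}
\item[$a)$] For primes $p\to\infty$,
$$\frac{\ln p-\ln\ln p}{p}\le s(p)\le\frac{\ln p+6\ln\ln p+O(1)}{p}.$$
\item[$b)$] For every sufficiently large integer $m$,
$$\frac{\ln m-\ln\ln m}{m}\le s(m)<2.11\,\frac{\ln m}{m}.$$
\end{itemize}
\end{Theorem}

\begin{proof}
The lower bounds are theorem \ref{theoremlower}.

\medskip
\underline{Part $a)$:} In definition \ref{definitionphases}, let $X=\{x:\sum_tx(t)=0\}$ and let $\cG$ be the set of all bijections of $\F_p$. The nontrivial characters of $X$ are $x\mapsto\zeta^{\sum_tc(t)x(t)}$, with $c$ not constant. For $j\neq0$, the function $jh$ is again a uniformly random bijection. By lemmas \ref{lemmaparameters} and \ref{lemmapermutations}, the system is $\lambda$-mixing with $\lambda=O(p^{-2})$.

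Let $k=\lceil\ln p+6\ln\ln p\rceil$, so that $2k<p$ for large $p$. Consider two $k$-tuples as in lemma \ref{lemmaparameters}, part $b)$, and let $c(t)$ be the difference of the multiplicities of $t$ in them. The functional $x\mapsto\sum_tc(t)x(t)$ vanishes on $X$, so $c$ is constant modulo $p$. This constant is $0$, since $c$ is nonzero at no more than $2k<p$ points. As $|c(t)|\le k<p$, the tuples are rearrangements of each other. Hence
$$\theta(k)\le\frac{k!}{k^{k-1}}\le e\,k^{3/2}e^{-k}=O\Big(\frac1{p(\ln p)^{9/2}}\Big).$$

Apply theorem \ref{theoremupper} with $K=k$ and $L=(\ln p)^3$. Since $H\le1+\ln p$ and $|X|=p^{p-1}$, the bracket equals
$$\frac1p\Big(1+O\Big(\frac1{\ln p}\Big)\Big).$$
Multiplying by $k+1$ gives the upper bound.

\medskip
\underline{Part $b)$:} We first check that $m\,s(m)$ is subadditive. Let $\cB_1$ and $\cB_2$ be product bases whose first factors have dimensions $m_1$ and $m_2$. By remark \ref{remarkpadding}, we may assume that their second factors have the same dimension $n$. Their union is then a product basis $\cB$ of $(\C^{m_1}\oplus\C^{m_2})\otimes\C^n$. A protocol for $\cB$ restricts to a protocol for each part, so
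$$(m_1+m_2)P(\cB)\le m_1P(\cB_1)+m_2P(\cB_2).$$

Baker, Harman and Pintz \cite{Baker} proved that there is an $x_0$ such that the interval $[x-x^{0.525},x]$ contains a prime for every $x\ge x_0$. Starting from $m$, subtract such a prime repeatedly until the remainder is smaller than $x_0$. This takes $O(\ln\ln m)$ steps, and the primes $p_0,p_1,\dots$ used satisfy $\ln p_j\le(0.525)^j\ln m$. By subadditivity, part $a)$ and the trivial bound $s\le1$,
$$m\,s(m)\le\frac{\ln m}{0.475}+O\big((\ln\ln m)^2\big).$$
Finally, $1/0.475<2.11$.
\end{proof}

\section{The entanglement cost of a product basis}

Suppose now that Alice and Bob also share an auxiliary state. Its Schmidt number is the least $\kappa$ such that it is a mixture of pure states of Schmidt rank at most $\kappa$. For instance, $N$ ebits have Schmidt number $2^N$.

The following lemma is a standard consequence of the formula of Vidal and Tarrach for the robustness of a pure state \cite{Vidal}. It holds for every orthonormal basis, product or not, with the same definition of $P$.

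\begin{lemma}\label{lemmaresource}
With an auxiliary state of Schmidt number at most $\kappa$, every LOCC protocol for an orthonormal basis $\cB$ succeeds with probability at most $\kappa P(\cB)$.
\end{lemma}

\begin{proof}
By linearity, it suffices to consider a unit vector $\psi=\sum_{j=1}^\kappa c_j\,e_j\otimes e_j$ with $c_j\ge0$. Let $u=\sum_j\sqrt{c_j}\,z_je_j$, where the $z_j$ are independent and uniform on the unit circle. Then
$$\E\big[uu^*\otimes\overline u\,\overline u^{\,*}\big]=\psi\psi^*+\sum_{i\ne j}c_ic_j\,e_ie_i^*\otimes e_je_j^* .$$
The left side is separable and has trace $(\sum_jc_j)^2\le\kappa$. So $\psi\psi^*\le\kappa\,\omega$ for a separable state $\omega$. The success probability of a fixed protocol is a positive linear functional of the auxiliary state. Its value at $\omega$ is at most $P(\cB)$, because $\omega$ can be prepared by LOCC.
\end{proof}

\begin{corollary}\label{corollarycost}
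For every sufficiently large $m$, there are an $n$ and an orthonormal product basis of $\C^m\otimes\C^n$ with the following property. Every LOCC protocol that identifies its members with average probability at least $\delta$ needs an auxiliary state of Schmidt number at least
$$\frac{\delta\,m}{2.11\ln m}.$$
In particular, for fixed $\delta\in(0,1]$, the number of ebits needed for the hardest product bases lies between $\log_2m-\log_2\ln m-O(1)$ and $\lceil\log_2m\rceil$.
\end{corollary}

\begin{proof}
The lower bound follows from theorem \ref{theoremmain} and lemma \ref{lemmaresource}. The upper bound is attained by teleportation.
\end{proof}

\begin{remark}\label{remarkgeneral}
Teleportation measures any orthonormal basis of $\C^m\otimes\C^n$ with a resource of Schmidt rank $m$. So lemma \ref{lemmaresource} gives $P(\cB)\ge1/m$ for every such basis. A product basis is itself a separable measurement. The bases of theorem \ref{theoremmain} therefore show that separable measurements can outperform LOCC by a factor of order $m/\ln m$ in identifying a basis state, whereas no measurement can do so by a factor greater than $m$.
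\end{remark}

\section*{Summary and Conclusion}

We determined the largest possible amount of nonlocality without entanglement, as measured by the probability of identifying a member of a complete product basis. The worst case has order $\ln m/m$, where $m$ is the dimension of one party, and it is asymptotic to $\ln m/m$ when $m$ is prime. The lower bound is attained with one message, while the upper bound holds for any number of rounds.

As a consequence, the number of ebits needed to measure the hardest product bases agrees to leading order with the cost of teleportation.

Three finer questions remain open. We have not determined the leading constant for composite $m$. Our sharp examples have $n=p!\,p^{p-2}$, and we do not know the optimal rate when $n=m$. We also do not know whether the factor $\ln m$ in corollary \ref{corollarycost} can be removed.

\end{document}
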